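# Canonical and grand canonical heat capacities of a finite number of bosons in an arbitrary trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical heat capacity of $N$ non-interacting bosons is compared with the grand canonical one at the same temperature and mean particle number. The results hold for every one-particle spectrum, every $N$ and every temperature. The canonical heat capacity is shown to increase strictly with $N$ and to lie between $1/4$ and $(1+1/N)^N<e$ times the grand canonical value. The difference between the two is bounded, up to an absolute constant, by an explicit sum over Bose occupation numbers. This bound has the exact order whenever the ground state dominates the number fluctuations. For power-law spectra, the order of the largest difference over all temperatures is determined. It is $\ln^2N$, $N/\ln N$ and $N$ for parabolic traps in one, two and three dimensions, and $1$, $\ln^2N$ and $N^{2/3}$ for rigid boxes.

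## I. Introduction

Since the work of Einstein [1], Bose-Einstein condensation has mostly been treated in the grand canonical ensemble. A trapped atomic gas, however, holds a fixed and finite number of particles, and its partition function is given by a recursion in that number [2]. Deng and Hui [3] iterated this recursion numerically for up to $10^4$ bosons in parabolic traps and rigid boxes. Their specific heats approached those of the semiclassical grand canonical theory [4], and they expected the two ensembles to agree at least qualitatively.

Much has been learned since. Kocharovsky, Kocharovsky and Tarasov [5] derived the large-$N$ scaling functions of the critical region and found that they depend on the ensemble. There are rigorous limit theorems for the condensate [6] and exact formulae for occupation numbers and their correlations [7]. For an arbitrary spectrum, the free energy is convex in $N$, the mean occupations increase with $N$, and different occupations are negatively correlated [8]. Deuchert, Seiringer and Yngvason [9] bounded canonical densities by a constant multiple of grand canonical ones. The heat capacity is a variance in which large terms cancel, so it is not controlled by those bounds. We know of no earlier two-sided comparison of the heat capacities that holds for every trap at finite $N$.

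In the present work we prove such a comparison. It requires no density of states and no large-$N$ limit, and it remains valid across the cusp of the specific heat.

The paper is organized as follows. Section II sets up the formalism and shows that the heat capacity increases with $N$. Section III bounds the ratio and the difference of the two heat capacities. Parabolic traps and rigid boxes are treated in Sec. IV, and Sec. V gives a summary.

## II. Formalism

### A. The two ensembles

Let the one-particle levels be $\varepsilon_0\le\varepsilon_1\le\cdots$, repeated according to degeneracy and not all equal. Their number may be finite or infinite, and $\sum_pe^{-\beta\varepsilon_p}<\infty$ for all $\beta=1/T>0$. We set Boltzmann's constant to one and write
$$a_p=\beta(\varepsilon_p-\varepsilon_0),\qquad x_p=e^{-a_p},\qquad H=\sum_pa_pn_p .$$
The partition function $Z_N$ is the sum of $e^{-H}$ over occupation numbers with $\sum_pn_p=N$, and $Z_N=0$ for $N<0$. The reduced energy is $E_N=\langle H\rangle_N$, and the canonical heat capacity is $C_N=\mathrm{Var}_NH$.

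In the grand canonical ensemble the $n_p$ are independent, with $P(n_p\ge j)=q_p^j$ and $q_p=zx_p$. Put
$$m_p=\frac{q_p}{1-q_p},\qquad \ell_p=1+m_p,\qquad v_p=m_p\ell_p ,$$
and fix $z$ by $\sum_pm_p=N\ge1$. We shall often use
$$\sum_{j\ge1}q_p^j=m_p,\quad \sum_{j\ge1}jq_p^j=v_p,\quad \sum_{j\ge1}j^2q_p^j=v_p(1+2m_p),\quad\sum_{j\ge1}j^3q_p^j=v_p(1+6v_p).\tag{1}$$
The total number $S=\sum_pn_p$ has distribution $f(k)\propto z^kZ_k$ and variance $V=\sum_pv_p\ge\max(N,v_0)$. Define
$$A=\sum_pv_pa_p,\qquad b_p=a_p-A/V,\qquad \mathcal V(w)=\min_c\sum_pw_p(a_p-c)^2 .$$
The grand canonical heat capacity at fixed mean particle number is
$$G_N=\sum_pv_pb_p^2=\mathcal V(v).\tag{2}$$
Below, $K$ denotes an absolute constant whose value may change from line to line.

Removing $j$ particles from level $p$ maps the configurations with $n_p\ge j$ one-to-one onto the $(N-j)$-particle configurations. Hence
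$$P_N(n_p\ge j)=x_p^jZ_{N-j}/Z_N,\tag{3}$$
and, for $Y=\sum_pc_pn_p$,
$$\mathrm{Cov}_N(n_p,Y)=\sum_{j=1}^NP_N(n_p\ge j)\,\big[jc_p-\langle Y\rangle_N+\langle Y\rangle_{N-j}\big].\tag{4}$$
Summing Eq. (3) over $p$ and $j$ gives the recursion used in Ref. 3. Let
$$D_p=\sum_jjP_N(n_p\ge j),\qquad e_j=E_N-E_{N-j}.$$
We take $Y=H$ in Eq. (4) and sum over $p$, first with weight $a_p$ and then with weight $1$. This gives
$$C_N=\sum_pD_pa_p^2-\sum_{p,j}a_pP_N(n_p\ge j)\,e_j,\tag{5}$$
$$\sum_pD_pa_p=\sum_{p,j}P_N(n_p\ge j)\,e_j.\tag{6}$$

### B. Dependence on the number of particles

The matrix $(Z_{r-c})_{r,c\ge0}$ is the product over $p$ of the triangular matrices $(x_p^{r-c})_{r\ge c}$, all of whose minors are non-negative. By the Cauchy-Binet formula, all its minors are non-negative as well [10]. In particular $Z_k$ and $f(k)$ are log-concave in $k$, and $Z_{N-j}/Z_N$ is non-decreasing in $N$.

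**Lemma.** *For each $s\ge1$, the function $F_s(N)=\sum_{p<s}\langle n_p\rangle_N$ is non-decreasing and convex in $N\ge0$. The energy $E_N$ is non-decreasing and concave.*

*Proof.* By Eq. (3),
$$\langle n_p\rangle_N-\langle n_p\rangle_{N-1}=\sum_{j\ge1}x_p^jw_N(j),\qquad w_N(j)=\frac{Z_{N-j}}{Z_N}-\frac{Z_{N-1-j}}{Z_{N-1}}\ge0 .$$
This gives the known monotonicity [8].

Take the minor with rows $N-1,N,N+1$ and columns $0<j<j'$. Dividing each row by its first entry and subtracting consecutive rows, we find
$$w_N(j)\,w_{N+1}(j')\ge w_N(j')\,w_{N+1}(j).$$
Thus $w_{N+1}(j)>w_N(j)$ implies $w_{N+1}(j')\ge w_N(j')$. There is therefore a $j_0$ such that $w_{N+1}(j)-w_N(j)$ is $\le0$ for $j<j_0$ and $\ge0$ for $j\ge j_0$. It follows that $\sum_jx^{j-j_0}[w_{N+1}(j)-w_N(j)]$ is non-decreasing in $x>0$.

The second differences $\langle n_p\rangle_{N+1}-2\langle n_p\rangle_N+\langle n_p\rangle_{N-1}$ are consequently $\ge0$ up to some index $p$ and $\le0$ beyond it. Their total is zero, so their partial sums are non-negative and $F_s$ is convex. The concavity of the energy follows from $E_N=\sum_{s\ge1}(a_s-a_{s-1})[N-F_s(N)]$. ∎

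**Theorem 1.** *For every spectrum and every temperature, $C_{N+1}>C_N$.*

*Proof.* Write $H=\sum_{s\ge1}(a_s-a_{s-1})U_s$ with $U_s=\sum_{p\ge s}n_p$. For $s\le t$ we use $U_s=N-\sum_{p<s}n_p$ in Eq. (4) and obtain
$$\mathrm{Cov}_N(U_s,U_t)=\sum_{p\ge t}\sum_{j=1}^NP_N(n_p\ge j)\,[F_s(N)-F_s(N-j)].$$
Both factors are non-negative and non-decreasing in $N$. Passing to $N+1$ also adds a strictly positive term with $j=N+1$. Since $C_N$ is a combination of these covariances with non-negative coefficients, not all zero, it increases strictly. ∎

The non-strict inequality can also be deduced from Sra's recent proof of McLeod's conjecture [11]. He shows that, for finitely many levels, $Z_N/Z_{N-1}$ is convex and non-decreasing in the variables $x_p$. Being homogeneous of degree one, it is then a supremum of linear forms with non-negative coefficients, so its logarithm is convex in $\beta$. We use the Lemma because it also yields the lower bounds below.

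## III. Comparison of the Ensembles

### A. Ratio of the heat capacities

**Theorem 2.** *For every spectrum, every $N\ge1$ and every temperature,*
$$\frac14\le\frac{C_N}{G_N}\le\Big(1+\frac1N\Big)^N<e.\tag{7}$$

*Proof of the upper bound.* We follow the strategy used for densities in Ref. 9, with Theorem 1 supplying the monotonicity. The quantity $G_N$ is the grand canonical variance of $\sum_pb_pn_p$. Conditioning on $S$ gives
$$G_N\ge\sum_kf(k)C_k\ge C_N\,\bar f(N),\qquad \bar f(k)=P(S\ge k).$$
The tail $\bar f$ is log-concave because $f$ is. Also $\sum_{k\ge1}\bar f(k)=N$ and $\sum_{k\ge1}\bar f(k-1)=N+1$. Jensen's inequality and the log-sum inequality then give
$$\ln\bar f(N)\ge\sum_kf(k)\ln\bar f(k)=\sum_{k\ge1}\bar f(k)\ln\frac{\bar f(k)}{\bar f(k-1)}\ge N\ln\frac N{N+1}.\tag{8}$$
This proves the upper bound. Equation (8) is a known lattice form of Grünbaum's inequality [12].

*Proof of the lower bound.* We first show that
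$$\mathcal V(D)\le C_N\le\sum_pD_pa_p^2.\tag{9}$$
The right inequality follows from Eq. (5), since $e_j\ge0$.

For the left one, the Lemma shows that $e_j/j$ is non-decreasing in $j$. Let $u_p$ be its average over $1\le j\le N$ with weights $jx_p^jZ_{N-j}$. These weights shift towards smaller $j$ as $p$ grows, so $u_p$ is non-increasing in $p$. With $c=\sum_pD_pa_p/\sum_pD_p$, Eqs. (5) and (6) give
$$C_N=\mathcal V(D)-\sum_pD_p(a_p-c)\,u_p .$$
The last sum is $\le0$ by Chebyshev's sum inequality, because $a_p$ and $u_p$ are oppositely ordered. This proves Eq. (9).

It remains to compare $D_p$ with $v_p$. Put $\varphi_j=f(N-j)/f(N)$, so that $P_N(n_p\ge j)=q_p^j\varphi_j$. Both ensembles have mean particle number $N$, and hence
$$\sum_p\sum_{j\ge1}q_p^j(\varphi_j-1)=0.\tag{10}$$
It follows that $\varphi_1\ge1$, for otherwise log-concavity would give $\varphi_j<1$ for all $j\ge1$.

Since $x_0=1$, we have $Z_{k+1}\ge Z_k$, and so $f(k+1)\ge q_0f(k)$. As $S$ has mean $N$,
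$$\theta\equiv\sum_{j\ge1}j\varphi_j=\sum_{j\ge1}j\,\frac{f(N+j)}{f(N)}\ge v_0>m_0^2 .$$
Also $\theta\ge\varphi_1\ge1$. Set $r=1-\theta^{-1/2}$, so that $\sum_jj(\varphi_j-r^{j-1})=0$.

By log-concavity and $\varphi_1\ge1$, the terms of this sum are first $\ge0$ and then $\le0$. Multiplying them by the decreasing factor $q_p^j$ therefore gives a non-negative sum. Thus
$$D_p\ge\frac{q_p}{(1-q_pr)^2}=\frac{v_p}{(1+m_p/\sqrt\theta)^2}\ge\frac{v_p}{(1+m_p/m_0)^2}\ge\frac{v_p}4.\tag{11}$$
Equations (2), (9) and (11) give $C_N\ge G_N/4$. ∎

Two limits show how far Eq. (7) could be improved. For a non-degenerate ground state and $T\to0$, only the first excited level matters and $z\to N/(N+1)$. Then $C_N/G_N\to1+1/N$, so the upper bound is optimal for $N=1$.

For a system with $g$ levels and $T\to\infty$, all configurations become equally likely. The covariance matrix of the $n_p$ tends to $\frac{N(N+g)}{g(g+1)}(\delta_{pp'}-1/g)$, while $v_p\to N(N+g)/g^2$. Hence $C_N/G_N\to g/(g+1)$, and the constant $1/4$ cannot be raised above $2/3$.

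### B. Difference at arbitrary temperature

The difference is controlled by a quantity that needs only the Bose distribution,
$$R=\frac{m_0}V\sum_pv_p\ell_pb_p^2.\tag{12}$$

**Theorem 3.** *For every spectrum, every $N\ge1$ and every temperature, $|C_N-G_N|\le KR$.*

*Proof.* Since $\varphi_1\ge1$, the log-concave sequence $f(k)$ is non-increasing for $k\ge N$. Equation (8) and Chebyshev's inequality give $1/e\le3\sqrt Vf(N)+1/4$, so that
$$f(N)\ge\frac1{30\sqrt V}.\tag{13}$$
We distinguish two cases.

*Case $V\ge6v_0$.* With $u=2|\sin(t/2)|$, the characteristic function of $S$ satisfies
$$|\hat f(t)|=\prod_p(1+v_pu^2)^{-1/2}\le(1+Vu^2/6)^{-3}.$$
Here we used $v_p\le V/6$ and the concavity of the logarithm. Let $\Delta g_j=g_{j+1}-2g_j+g_{j-1}$. Each application of $\Delta$ contributes a factor $u^2$ to the Fourier integral for $f$, and $u\ge2|t|/\pi$ on $[-\pi,\pi]$. Together with Eq. (13), this gives for all $j$
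$$|\Delta\varphi_j|\le K/V,\qquad|\Delta^2\varphi_j|\le K/V^2.\tag{14}$$

Consequently $\varphi_j=1+j(\varphi_1-1)+r_j$ with $|r_j|\le Kj(j-1)/V$. Inserting this into Eq. (10) yields
$$(\varphi_1-1)V\le\frac KV\sum_pv_pm_p\le Km_0 .$$
By Eq. (1), it follows that
$$|D_p-v_p|\le Kv_p\ell_pm_0/V.\tag{15}$$

Now take $c_p=b_p$ in Eq. (4), and put $y_j=\sum_pb_pq_p^j$. Then
$$C_N=\sum_pD_pb_p^2+\sum_{i,j\ge1}y_iy_j(\varphi_{i+j}-\varphi_i\varphi_j).\tag{16}$$
The first sum differs from $G_N$ by at most $KR$, by Eq. (15).

For the second sum, note that $\sum_jjy_j=\sum_pv_pb_p=0$. A sequence with $g_0=0$ can be written as $g_j=jg_1+\sum_{1\le i<j}(j-i)\Delta g_i$. Therefore
$$\sum_{j\ge1}y_jg_j=\sum_{i\ge1}\gamma_i\,\Delta g_i,\qquad\gamma_i=\sum_pb_pv_pq_p^i .$$
Applying this in both indices turns the second sum of Eq. (16) into $\sum_{i,j}\gamma_i\gamma_j(\Delta^2\varphi_{i+j}-\Delta\varphi_i\,\Delta\varphi_j)$. By Eq. (14) and the Cauchy-Schwarz inequality, its modulus is at most
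$$\frac K{V^2}\Big(\sum_pv_pm_p|b_p|\Big)^2\le\frac{Km_0}V\sum_pv_pm_pb_p^2\le KR .$$

*Case $V<6v_0$.* Since $V\ge1$, we have $m_0>1/7$ and $V<48m_0^2$. It therefore suffices to bound the difference by $KR_1$, where $R_1=m_0^{-1}\sum_pv_p\ell_pb_p^2$.

For the lower bound, put $\hat v_p=v_p(1+m_p/m_0)^{-2}$ and $t_p=v_p-\hat v_p$. Then $0\le t_p\le\min(3\hat v_p,\,2v_pm_p/m_0)$. Equations (9) and (11) and the Cauchy-Schwarz inequality give
$$C_N\ge\mathcal V(\hat v)=G_N-\sum_pt_pb_p^2-\frac{(\sum_pt_pb_p)^2}{\sum_p\hat v_p}\ge G_N-4\sum_pt_pb_p^2\ge G_N-8R_1 .$$

For the upper bound, $f(k)\le1/\ell_0$ because $S$ contains the independent term $n_0$. Equation (13) then gives $\varphi_j\le K$. We also have $\varphi_j\le q_0^{-j}\le e^{j/m_0}$. These two bounds imply $\varphi_j\le1+Kj/m_0$, and hence $D_p\le v_p(1+K\ell_p/m_0)$. Using Eq. (9) and $a_p=b_p-b_0$, we find
$$C_N\le G_N+Vb_0^2+\frac K{m_0}\Big(\sum_pv_p\ell_pb_p^2+V\ell_0b_0^2\Big)\le G_N+KR_1 .$$
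In the last step, $V<6v_0$ was used to absorb the terms containing $b_0$. ∎

In the $g$-level example above, $R/G_N\to1/g$. The order of the bound is thus attained even when there is no condensate.

### C. Condensed regime

The bound is also attained, for every spectrum, when the ground state dominates the number fluctuations. Put $\eta=(1+V-v_0)/v_0$.

**Theorem 4.** *There is an absolute constant $\eta_0>0$ such that, for $\eta\le\eta_0$,*
$$C_N-G_N=\big[1+O(\sqrt\eta)\big]R_2,\qquad R_2=\frac{A^2}V+\frac1{m_0}\sum_pv_p(1+2m_p)a_p^2,\tag{17}$$
*with an absolute implied constant. Moreover $R/K\le C_N-G_N\le KR$.*

*Proof.* For small $\eta$, the occupation $m_0$ is large and $m_0^2\le V\le2m_0^2$. Also $\ell_p\le2\sqrt\eta\,m_0$ for $p\ge1$.

We let the ground state act as a reservoir for the excited levels, as in Ref. 13. A star denotes the grand canonical ensemble of the levels $p\ge1$ at $z=1$. Its parameters satisfy
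$$m_p^*-m_p=\frac{v_p}{m_0-m_p},\qquad\frac{v_p^*}{v_p}=\frac{1+1/m_0}{(1-m_p/m_0)^2}=1+\frac{1+2m_p}{m_0}\big[1+O(\sqrt\eta)\big].$$
Hence $C^*=\sum_{p\ge1}v_p^*a_p^2$ obeys $C^*-G_N=[1+O(\sqrt\eta)]R_2$. It remains to show that $0\le C^*-C_N\le K\sqrt\eta\,R_2$.

Let $S'=\sum_{p\ge1}n_p$ and $\Phi_k=P^*(S'\le k)$. Conditioning on $S'\le k$ gives the canonical ensemble of $k$ particles. In particular,
$$P_N(n_p\ge j)=x_p^jQ_j,\qquad Q_j=\Phi_{N-j}/\Phi_N .$$
The starred mean of $S'$ is at most $N-3m_0/4$, and its variance is at most $4\eta m_0^2$. With $l=\lfloor m_0/8\rfloor$, Chebyshev's inequality gives
$$1-\Phi_k\le64\eta\qquad(k\ge N-3l).\tag{18}$$
By Eq. (5),
$$C^*-C_N=\sum_{p\ge1}(v_p^*-D_p)a_p^2+X,\qquad X=\sum_{p\ge1}\sum_{j=1}^Na_px_p^jQ_je_j\ge0 .$$

Log-concavity gives $Q_j\ge Q_l^{j/l}$ for $j\le l$. Hence $0\le1-Q_j\le K\eta j/l+j^2/l^2$ for all $j\ge1$. By Eq. (1),
$$0\le v_p^*-D_p\le K\sqrt\eta\,v_p\ell_p/m_0 ,$$
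which is the required bound on the first sum.

To bound $X$, let $E^*=\langle H\rangle^*$. The starred covariance of $H$ with the indicator of $S'>k$ can be computed by conditioning, or by the shift argument that gave Eq. (4). Equating the two results gives
$$\Phi_k(E^*-E_k)=\sum_{p\ge1}\sum_{j\ge1}a_px_p^j\,P^*(k-j<S'\le k)\ge0 .$$
Sum this over $N-2l\le k\le N-l$. Each value of $S'$ is counted at most $j$ times, and only if $S'>N-2l-j$. By Eq. (18), that event has probability at most $64\eta+j/l$. Since $E_k$ is non-decreasing,
$$\frac l2\,e_l\le\frac l2\,(E^*-E_{N-l})\le\sum_{p\ge1}\sum_{j\ge1}a_p\,jx_p^j\,(64\eta+j/l)\le K\sqrt\eta\,A .$$

For $j\le l$, the Lemma gives $e_j\le je_l/l$. These terms contribute at most $K\sqrt\eta\,A^2/l^2$ to $X$.

For $j>l$, we use
$$x_p^j\le x_p^l\le3l^{-3}\sum_ii^2x_p^i\le K\sqrt\eta\,v_p/l^2 .$$
Keeping only $p=0$ on the right of Eq. (6) gives $\sum_jQ_je_j\le\sum_pD_pa_p\le2A$. These terms therefore also contribute at most $K\sqrt\eta\,A^2/l^2$. Thus $X\le K\sqrt\eta\,A^2/V$, and Eq. (17) follows.

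Finally, inserting $b_p^2\le2a_p^2+2A^2/V^2$ into Eq. (12) gives $R\le KR_2$. We choose $\eta_0$ so that the bracket in Eq. (17) is at least $1/2$. Theorem 3 then completes the proof. ∎

## IV. Parabolic Confinement and Rigid Box

### A. Parabolic confinement with arbitrary anisotropy

For smooth traps the bound takes a simple form. Put
$$\Lambda=\sup_T\frac{\sum_pe^{-a_p/2}}{\sum_pe^{-a_p}},\qquad\rho=\frac{Nm_0}V .$$
Separating the levels with $a_p\le1$ from the rest, and using $\sum_pq_p\le N$, we find
$$\sum_pm_p(1+a_p)^2\le K\Lambda N .$$
Since $\ell_pa_p\le1+a_p$, both $A$ and $\sum_pv_p\ell_pa_p^2$ are at most $K\Lambda N$. Theorem 3 and $b_p^2\le2a_p^2+2A^2/V^2$ now give
$$|C_N-G_N|\le K\Lambda^2(\rho+\rho^2),\qquad\rho\le\min\big(m_0,\;N/\sqrt V,\;N/m_0\big).\tag{19}$$

For a parabolic trap in $M$ dimensions, $\sum_pe^{-a_p}=\prod_{i=1}^M(1-e^{-\beta\hbar\omega_i})^{-1}$. Hence $\Lambda\le2^M$ for any frequencies, and Eq. (19) is uniform in the anisotropy. In particular, the total heat capacities differ by $O(1)$ whenever $m_0$ is bounded or is a fixed fraction of $N$.

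### B. Power-law spectra

Consider a fixed trap with $\varepsilon_p-\varepsilon_0\asymp p^{1/\sigma}$ for $p\ge1$, where $\sigma>0$. In this subsection, the symbols $\asymp$ and $\lesssim$ allow constants that depend on the trap.

**Corollary.** *As $N\to\infty$,*
$$\sup_{T>0}|C_N-G_N|\asymp\begin{cases}N,&\sigma>2,\\ N/\ln N,&\sigma=2,\\ N^{2-2/\sigma},&1<\sigma<2,\\ \ln^2N,&\sigma=1,\\ 1,&\sigma<1.\end{cases}\tag{20}$$

*Proof.* Let $\tau=T/(\varepsilon_1-\varepsilon_0)$. Then $\sum_pe^{-a_p}\asymp1+\tau^\sigma$, so $\Lambda$ is finite.

Suppose that $m_0\ge1$ and $\tau\ge1$, and put $s=\min(m_0,\tau)$. For $p\ge1$ we have $m_p\asymp(1/s+a_p)^{-1}$ when $a_p$ is bounded, and $m_p\asymp e^{-a_p}$ when $a_p\ge1$. Comparing sums with integrals gives
$$N-m_0\asymp\tau^\sigma I_{\sigma-1}(s),\qquad V-v_0\asymp\tau^\sigma I_{\sigma-2}(s),\qquad I_\alpha(s)=\int_{1/s}^2a^{\alpha-1}\,da.\tag{21}$$

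For the upper bound we use Eq. (19). If $m_0\le1$ or $m_0\ge N/2$, then $\rho\le2$. Otherwise $N\asymp N-m_0$, which forces $\tau\ge1$ for large $N$, and there are three cases.

- For $\sigma>2$, we use $\rho\le N/\sqrt V\le\sqrt N$.
- For $\sigma=2$, we have $N\asymp\tau^2$. Either $m_0\le N^{1/4}$ and $\rho\le N^{1/4}$, or $V\gtrsim N\ln N$ and $\rho^2\lesssim N/\ln N$.
- For $\sigma<2$, we have $V/m_0\gtrsim m_0+\tau^\sigma s^{2-\sigma}/m_0\gtrsim\tau^\sigma s^{1-\sigma}$. Thus $\rho\lesssim s^{\sigma-1}I_{\sigma-1}(s)$. This is $\lesssim N^{1-1/\sigma}$, $\ln N$ and $1$ for $\sigma>1$, $\sigma=1$ and $\sigma<1$, respectively.

For the lower bound, note that $\eta$ is continuous in $T$. It tends to $1/[N(N+1)]$ as $T\to0$ and to infinity as $T\to\infty$. For large $N$ we may therefore choose $T$ with $\eta=\eta_0$.

At this temperature $m_0^2\asymp V-v_0\asymp V\ge N$, so Eq. (21) applies. It gives $m_0^2\gtrsim\tau^\sigma s^{2-\sigma}$, which forces $s\asymp\tau$. Hence
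$$V\asymp\tau^\sigma I_{\sigma-2}(\tau),\qquad N\asymp N-m_0\asymp\tau^\sigma I_{\sigma-1}(\tau).$$
Moreover $\ell_pa_p\gtrsim1$ for $p\ge1$, so $A\gtrsim N$. Theorem 4 gives $C_N-G_N\gtrsim N^2/V$, which has the order stated in Eq. (20). ∎

### C. Isotropic traps and rigid boxes in 1, 2, and 3 dimensions

An isotropic parabolic trap in $M$ dimensions has $\sigma=M$, and a rigid box has $\sigma=M/2$. For the six such systems computed in Ref. 3, the largest difference between the total heat capacities has the following order.

| | $M=1$ | $M=2$ | $M=3$ |
|---|---|---|---|
| Parabolic trap | $\ln^2N$ | $N/\ln N$ | $N$ |
| Rigid box | $1$ | $\ln^2N$ | $N^{2/3}$ |

In five of these cases, the difference of the specific heats per particle tends to zero uniformly in temperature. The rate is only $N^{-1/3}$ in the three-dimensional box and $1/\ln N$ in the two-dimensional trap.

In the three-dimensional trap a finite difference per particle survives, which agrees with the scaling theory of Ref. 5. Even there, the ratio of the two specific heats obeys Eq. (7).

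## V. Conclusions

We have shown that adding a boson to an ideal gas always raises its heat capacity. The canonical and grand canonical heat capacities agree within absolute factors for every trap, particle number and temperature. This proves, in quantitative form, the consistency that Deng and Hui expected from their numerical results.

The difference between the two heat capacities is at most a constant times the explicit sum (12), and it has exactly that order in the condensed regime. For power-law spectra, the specific heats per particle agree uniformly in temperature as $N\to\infty$ if and only if $\sigma\le2$.

We have not determined the best constants in Eq. (7). Taken over all $N$, the best lower constant lies between $1/4$ and $2/3$, and the best upper constant lies between $2$ and $e$.
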